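\documentclass[a4paper,11pt]{amsart}

\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\HC}{HC}

\title[Functorial semi-norms on nilpotent groups]%
      {Functorial semi-norms on nilpotent groups\\ and strongly inflexible nilmanifolds}
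\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  The $\ell^1$-semi-norm is trivial on the homology of amenable groups
  in positive degrees. We show that this vanishing theorem fails for
  other finite functorial semi-norms in every degree at least~$3$,
  already for nilpotent groups. More precisely, we determine which
  homology classes of finitely generated torsion-free nilpotent groups
  are detected by such semi-norms. It follows that strongly inflexible
  nilmanifolds exist exactly in dimensions at least~$7$ and that
  strongly inflexible manifolds with amenable fundamental group exist
  exactly in dimensions at least~$4$. We also obtain a finite
  functorial semi-norm in degree~$4$ that is not carried by the
  $\ell^1$-semi-norm.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

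A \emph{finite functorial semi-norm} assigns a finite size to every
real singular homology class of a given degree, in such a way that
continuous maps do not increase size~\cite{gromovmetric,crowleyloeh}
(Definition~\ref{def:fsn}). Such semi-norms restrict mapping degrees:
If one of them is non-zero on the fundamental class of a manifold~$M$,
then $M$ is \emph{strongly inflexible}, i.e., the maps from any fixed
manifold to~$M$ have only finitely many degrees. The basic example is
the $\ell^1$-semi-norm, which is trivial in positive degrees on spaces
with amenable fundamental group~\cite{vbc}.

Further examples come from the Seifert volume of Brooks and
Goldman~\cite{brooksgoldman} and from volumes of representations into
other semisimple groups~\cite{dlsw}. Fauser and L\"oh~\cite{exotic}
constructed, in degree~$3$ and in all degrees at least~$5$, finite
functorial semi-norms that are \emph{not carried} by the
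$\ell^1$-semi-norm, i.e., that are non-zero on a class with trivial
$\ell^1$-semi-norm. Their construction leaves out degree~$4$. All
these examples detect classes by means of non-amenable fundamental
groups, which raises the problem whether every finite functorial
semi-norm vanishes on the homology of amenable groups.

We will give a negative answer in all degrees at least~$3$. The
starting point is a description of the classes of a nilpotent group
that can be detected. For a Lie algebra~$\fn$, the exterior
product $x \otimes y \mapsto x \wedge y$ induces a map
\[ \mu_d \colon H_{d-1}(\fn;\fn) \longrightarrow H_d(\fn)
\]
from homology with adjoint coefficients to homology with trivial
coefficients. We call it the \emph{variation map}
(Definition~\ref{def:mu}).

\begin{thm}[the common null space]\label{mainthm:null}
  Let $\Gamma$ be a finitely generated torsion-free nilpotent group
  with rational Malcev Lie algebra~$\fn$, let $d \in \N_{>0}$, and
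  let $\alpha \in H_d(\Gamma;\R) \cong H_d(\fn) \otimes \R$. Then the
  following are equivalent:
  \begin{enumerate}
  \item Every finite functorial semi-norm on~$H_d(\,\cdot\,;\R)$
    vanishes on~$\alpha$.
  \item The class~$\alpha$ lies in the real span of the image
    of~$\mu_d$.
  \end{enumerate}
\end{thm}

\begin{thm}[failure of amenable vanishing]\label{mainthm:degrees}
  Let $d \in \N_{>0}$. There exist a finitely generated torsion-free
  nilpotent group~$\Gamma$ and a finite functorial semi-norm that is
  non-trivial on~$H_d(\Gamma;\R)$ if and only if~$d \geq 3$.
\end{thm}

For comparison, on simply connected spaces all finite functorial
semi-norms in degrees $1, \dots, 6$ are trivial~\cite{crowleyloeh}.
The proofs of the two theorems have three ingredients:
\begin{enumerate}
\item All integral multiples of a class in the image of~$\mu_d$ are
  push-forwards of one single class (scaling lemma).
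\item A cohomology class that annihilates the image of~$\mu_d$ has
  only finitely many pull-backs to each finite complex (rigidity
  lemma).
\item Closed non-exact differential forms on finite-dimensional local
  algebras give rise to nilpotent Lie algebras whose variation map is
  not surjective.
\end{enumerate}
The second step adapts to nilpotent targets the finiteness argument for
volumes of representations~\cite{brooksgoldman,dlsw}, which rests on a
variation formula in the style of Chern and Simons~\cite{chernsimons}.
In degree~$3$, the cokernel of~$\mu_3$ is the image of the Koszul
map~\cite{pirashvili}, and nilpotent Lie algebras with non-zero Koszul
map were found by Cornulier~\cite{cornulierkoszul}. To reach all
degrees, we combine the maps of Loday and Quillen~\cite{lodayquillen}
with Reiffen's observation that the Poincar\'e lemma can fail on
singular spaces~\cite{reiffen}.

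For fundamental classes, the criterion takes a simple form:

\begin{thm}[strongly inflexible nilmanifolds]\label{mainthm:nil}
  Let $n \in \N_{>0}$ and let $M$ be an oriented closed connected
  $n$-dimensional nilmanifold with rational Lie algebra~$\fn$. Then the
  following are equivalent:
  \begin{enumerate}
  \item The manifold~$M$ is strongly inflexible.
  \item Some finite functorial semi-norm is non-zero on~$[M]_\R$.
  \item Every derivation of~$\fn$ has trace zero.
  \end{enumerate}
  Nilmanifolds with these properties exist if and only if~$n \geq 7$.
\end{thm}

Nilmanifolds without \emph{self}-maps of degree bigger than~$1$ are
known from the study of co-Hopfian nilpotent
groups~\cite{belegradek,cornuliergradings}. The point of
Theorem~\ref{mainthm:nil} is that the domain is arbitrary. To our
knowledge, these are the first strongly inflexible aspherical manifolds
with amenable fundamental group.

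%%%%%%%%%
\subsection*{Applications}

If asphericity is not required, then there are examples in lower
dimensions as well.

\begin{cor}[strong inflexibility and amenability]\label{maincor:mfd}
  Let $d \in \N_{>0}$. There exists a strongly inflexible $d$-manifold
  with amenable fundamental group if and only if~$d \geq 4$. In this
  case, the manifold can be chosen to be smooth and to have nilpotent
  fundamental group.
\end{cor}

In particular, we can fill the gap in degree~$4$ mentioned above.

\begin{cor}[degree four]\label{maincor:four}
  There exist a finite functorial semi-norm~$|\cdot|$
  on~$H_4(\,\cdot\,;\R)$ and an oriented closed connected smooth
  $4$-manifold~$M$ with simplicial volume zero and~$|[M]_\R| > 0$.
\end{cor}

Our methods do not decide what happens in degree~$2$ for general
amenable groups (Question~\ref{q:two}).

%%%%%%%%%
\subsection*{Organisation of this article}

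We review functorial semi-norms in Section~\ref{sec:fsn} and the
homology of nilpotent groups in Section~\ref{sec:nil}. The scaling
lemma, the rigidity lemma, and Theorem~\ref{mainthm:null} are
established in Section~\ref{sec:lemmas}. Section~\ref{sec:degrees}
provides the examples for Theorem~\ref{mainthm:degrees}, and
Section~\ref{sec:top} deals with Theorem~\ref{mainthm:nil}. The
corollaries are derived in Section~\ref{sec:appl}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Functorial semi-norms}\label{sec:fsn}

We fix terminology and explain how cohomology classes lead to
semi-norms.

%%%%%%%
\subsection{Semi-norms and mapping degrees}

\begin{defi}[finite functorial semi-norm~\cite{gromovmetric,crowleyloeh}]
  \label{def:fsn}
  Let $d \in \N$. A \emph{finite functorial semi-norm}
  on~$H_d(\,\cdot\,;\R)$ consists of a semi-norm
  $|\cdot| \colon H_d(X;\R) \longrightarrow \R_{\geq 0}$ for every
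  topological space~$X$ such that
  \[ |f_* \alpha| \leq |\alpha|
  \]
  for all continuous maps~$f \colon X \longrightarrow Y$ and
  all~$\alpha \in H_d(X;\R)$.
\end{defi}

Homotopy equivalences induce isometries. Thus, such a semi-norm is
also defined on the homology of groups, via classifying spaces.

\begin{defi}[strongly inflexible~\cite{crowleyloeh}]
  An oriented closed connected $d$-manifold~$M$ is \emph{strongly
  inflexible} if for every oriented closed connected $d$-manifold~$L$
  the set of degrees of continuous maps~$L \longrightarrow M$ is finite.
\end{defi}

We will repeatedly use Thom's theorem~\cite{thom} in the following
form: For every space~$X$, the vector space~$H_d(X;\R)$ is spanned by
push-forwards of fundamental classes of oriented closed connected
smooth $d$-manifolds.

%%%%%%%
\subsection{Rigid classes}

\begin{defi}[rigid class]
  Let $Y$ be a non-empty space. A class~$\omega \in H^d(Y;\R)$ is
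  \emph{rigid} if for every finite CW-complex~$X$ the set
  \[ \{ f^*\omega \mid f \colon X \longrightarrow Y \text{ continuous}\}
     \subset H^d(X;\R)
  \]
  is finite.
\end{defi}

\begin{prop}[semi-norms from rigid classes]\label{prop:rigidfsn}
  Let $\omega \in H^d(Y;\R)$ be rigid.
  \begin{enumerate}
  \item For spaces~$X$ and~$\alpha \in H_d(X;\R)$, set
    \[ |\alpha|_\omega
       := \sup \bigl\{ |\langle \omega, f_*\alpha\rangle|
               \bigm| f \colon X \longrightarrow Y \text{ continuous} \bigr\}.
    \]
    Then $|\cdot|_\omega$ is a finite functorial semi-norm
    on~$H_d(\,\cdot\,;\R)$.
  \item If $M$ is an oriented closed connected $d$-manifold
    with~$|[M]_\R|_\omega > 0$, then $M$ is strongly inflexible.
  \end{enumerate}
\end{prop}
\begin{proof}
  Homogeneity, the triangle inequality, and functoriality are
  immediate. Every singular homology class is the push-forward of a
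  class on a finite CW-complex. Hence, by rigidity, the supremum is
  taken over a finite set. The second part follows because each
  map~$f \colon L \longrightarrow M$ satisfies
  $|\deg f| \cdot |[M]_\R|_\omega \leq |[L]_\R|_\omega$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Nilpotent groups and the variation map}\label{sec:nil}

%%%%%%%
\subsection{Homology of nilpotent groups}

The homology~$H_*(\fg)$ of a Lie algebra~$\fg$ over~$\Q$ or~$\R$ is
computed by the complex~$\Lambda^*\fg$ with boundary operator
\[ \partial(x_0 \wedge \dots \wedge x_q)
   = \sum_{i<j} (-1)^{i+j+1} \cdot [x_i,x_j] \wedge x_0 \wedge \dots
     \widehat{x_i} \dots \widehat{x_j} \dots \wedge x_q.
\]
The dual complex computes~$H^*(\fg)$.

Let $\Gamma$ be a finitely generated torsion-free nilpotent group. We
need the following facts from Malcev theory~\cite[Chapter~II]{raghunathan}:
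The group~$\Gamma$ is a cocompact lattice in a simply connected
nilpotent Lie group~$N$. The $\Q$-span~$\fn$ of~$\log \Gamma$ is a Lie
algebra, the \emph{rational Malcev Lie algebra}, and
$\fn_\R := \fn \otimes \R$ is the Lie algebra of~$N$. Conversely, if
$\fn$ is a finite-dimensional nilpotent Lie algebra over~$\Q$, then the
exponentials of any finite generating set of~$\fn$ generate a lattice
whose rational Malcev Lie algebra is~$\fn$.

The nilmanifold~$M_\Gamma := \Gamma \backslash N$ is a classifying
space for~$\Gamma$. Cochains of~$\fn_\R$ are left-invariant forms
on~$N$ and thus descend to~$M_\Gamma$.

\begin{thm}[Nomizu~\cite{nomizu}]
  The inclusion of left-invariant forms induces an
  isomorphism~$H^*(\fn_\R) \cong H^*(M_\Gamma;\R)$.
\end{thm}

Dually, we identify~$H_*(\Gamma;\R) = H_*(M_\Gamma;\R)$
with~$H_*(\fn) \otimes \R$. Since left-invariant forms pull back to
left-invariant forms, this is natural with respect to Lie group
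homomorphisms that map the given lattices into each other.

%%%%%%%
\subsection{The variation map}

Let $\fn$ be a Lie algebra over~$\Q$ and let
$\fn[t] := \fn \otimes \Q[t]$, viewed as a Lie algebra over~$\Q$. The
complex~$\Lambda^*(\fn[t])$ splits as a direct sum according to the
total degree in~$t$, which we call the \emph{weight}. The summand of
weight~$1$ is
\[ W_d(\fn) := \fn t \wedge \Lambda^{d-1}\fn
            \cong \fn \otimes \Lambda^{d-1}\fn .
\]
Up to a shift and signs, $W_*(\fn)$ is the standard complex of~$\fn$
with coefficients in the adjoint representation. So,
$H_d(W_*(\fn)) = H_{d-1}(\fn;\fn)$. For~$k \in \Z$, evaluation
at~$t = k$ is a Lie algebra
homomorphism~$\ev_k \colon \fn[t] \longrightarrow \fn$.

\begin{defi}[variation map]\label{def:mu}
  Let $\mu \colon W_*(\fn) \longrightarrow \Lambda^*\fn$ be the chain
  map induced by~$\ev_1$, i.e., $\mu(xt \wedge y) = x \wedge y$. The
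  \emph{variation map}~$\mu_d$ is the induced map on homology in
  degree~$d$.
\end{defi}

We use the same notation for Lie algebras over~$\R$. These
constructions commute with extension of scalars.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The scaling lemma and the rigidity lemma}\label{sec:lemmas}

Throughout this section, $\Gamma$ is a finitely generated torsion-free
nilpotent group, $\fn$, $N$, and~$M_\Gamma$ are as above, and
$d \in \N_{>0}$.

%%%%%%%
\subsection{The scaling lemma}

\begin{lem}[scaling lemma]\label{lem:scaling}
  Let $\alpha \in H_d(\fn) \subset H_d(M_\Gamma;\R)$ lie in the image
  of~$\mu_d$. Then there exist a closed nilmanifold~$X$, a
  class~$\beta \in H_d(X;\R)$, and maps
  $(f_k \colon X \longrightarrow M_\Gamma)_{k \in \Z}$ with
  \[ (f_k)_* \beta = k \cdot \alpha \quad\text{for all~$k \in \Z$.}
  \]
\end{lem}
\begin{proof}
  Let $z \in W_d(\fn)$ be a cycle with~$[\mu(z)] = \alpha$. Let
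  $\fh \subset \fn[t]$ be the subalgebra generated by~$\fn$
  and~$\fn t$. If $c$ is the nilpotency class of~$\fn$, then $\fh$
  consists of polynomials of degree at most~$c$. Hence, $\fh$ is
  finite-dimensional and nilpotent, and $z$ is a cycle
  in~$\Lambda^d \fh$.

  Choose a basis~$x_1, \dots, x_n$ of~$\fn$ with~$\exp(x_j) \in \Gamma$
  for all~$j$. In the simply connected Lie group of~$\fh_\R$, the
  elements~$\exp(x_j)$ and~$\exp(x_j t)$ generate a lattice~$\Delta$
  with rational Malcev Lie algebra~$\fh$. The Lie group homomorphism
  that integrates~$\ev_k$ sends these generators to~$\exp(x_j)$
  and~$\exp(x_j)^k$, respectively. Thus, it maps~$\Delta$ into~$\Gamma$
  and induces a map~$f_k$ from~$X := M_\Delta$ to~$M_\Gamma$. Let
  $\beta := [z]$. Because $z$ has weight~$1$, we obtain
  \[ (f_k)_*\beta = [(\ev_k)_* z] = k \cdot [\mu(z)] = k \cdot \alpha.
     \qedhere
  \]
\end{proof}

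%%%%%%%
\subsection{The rigidity lemma}

Let $X$ be a smooth manifold and let $\fg$ be a finite-dimensional real
Lie algebra. A form~$\theta \in \Omega^1(X;\fg)$ is \emph{flat} if
$d\theta + \frac12 [\theta,\theta] = 0$. For a $q$-cochain~$c$
of~$\fg$, we define~$\theta^* c \in \Omega^q(X)$ by
\[ (\theta^* c)(v_1, \dots, v_q)
   := c\bigl(\theta(v_1) \wedge \dots \wedge \theta(v_q)\bigr).
\]
If $\theta$ is flat, then $\theta^*$ maps cocycles to closed forms and
coboundaries to exact forms.

\begin{lem}[rigidity lemma]\label{lem:rigidity}
  Every class in~$H^d(M_\Gamma;\R) \cong H^d(\fn_\R)$ that vanishes on
  the image of~$\mu_d$ is rigid.
\end{lem}
\begin{proof}
  Let $\omega \colon \Lambda^d \fn_\R \longrightarrow \R$ be a cocycle
  representing such a class. Then $\omega \circ \mu$ vanishes on all
  cycles in~$W_d(\fn_\R)$, and so it is a coboundary
  of~$W_*(\fn_\R)$. The complex~$W_*(\fn_\R)$ is also the direct
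  summand of weight~$1$ in~$\Lambda^*\fg$, where
  $\fg := \fn_\R[t]/(t^2)$. Extending~$\omega \circ \mu$ by zero on the
  other weights, we obtain a coboundary~$\dot\omega$ of~$\fg$.

  It suffices to consider connected finite complexes. Such a complex
  is homotopy equivalent to a connected smooth (open) manifold~$X$
  with finitely presented fundamental group~$\pi$, and we may restrict
  attention to smooth maps~$X \longrightarrow M_\Gamma$.

  \emph{Variation step:} Let $(\theta_s)_{s \in [0,1]}$ be a smooth
  family of flat forms in~$\Omega^1(X;\fn_\R)$. Differentiating the
  flatness equation gives
  $d\dot\theta_s + [\theta_s,\dot\theta_s] = 0$. Therefore,
  \[ \Theta_s := \theta_s + \dot\theta_s \cdot t \in \Omega^1(X;\fg)
  \]
  is flat. By the product rule,
  \begin{align*}
    \frac{d}{ds} (\theta_s^*\omega)(v_1,\dots,v_d)
    & = \sum_{j=1}^d \omega\bigl(\theta_s(v_1) \wedge \dots \wedge
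        \dot\theta_s(v_j) \wedge \dots \wedge \theta_s(v_d)\bigr) \\
    & = (\Theta_s^* \dot\omega)(v_1,\dots,v_d).
  \end{align*}
  The form~$\Theta_s^*\dot\omega$ is exact. Hence, the periods
  of~$\theta_s^*\omega$ do not depend on~$s$, and so
  $[\theta_0^*\omega] = [\theta_1^*\omega]$ in~$H^d(X;\R)$.

  \emph{Stratification step:} In exponential coordinates,
  multiplication and inversion in~$N$ are polynomial. Thus,
  $\operatorname{Hom}(\pi,N)$ is a real algebraic set. In particular,
  it is a union of finitely many connected smooth
  submanifolds~$S_1, \dots, S_r$ of the ambient vector
  space~\cite[Section~2.9]{bcr}. For every smooth
  map~$f \colon X \longrightarrow M_\Gamma$, we choose a
  lift~$\widetilde f \colon \widetilde X \longrightarrow N$ to the
  universal coverings. This lift is equivariant with respect to a
  homomorphism~$\rho_f \colon \pi \longrightarrow \Gamma \subset N$.

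  \emph{Interpolation step:} Let $f_0$ and $f_1$ be two such maps for
  which $\rho_{f_0}$ and~$\rho_{f_1}$ lie in the same set~$S_j$. We
  join these homomorphisms by a smooth path~$(\rho_s)_{s \in [0,1]}$
  in~$S_j$. The group~$\pi$ acts on~$\widetilde X \times [0,1] \times N$
  via
  \[ \gamma \cdot (x,s,g) := (\gamma \cdot x, s, \rho_s(\gamma) \cdot g).
  \]
  The quotient is a smooth fibre bundle over~$X \times [0,1]$ with
  contractible fibre~$N$. Therefore, the sections over~$X \times \{0\}$
  and~$X \times \{1\}$ given by~$\widetilde f_0$ and~$\widetilde f_1$
  extend to a smooth global section. This section is a smooth family of
  $\rho_s$-equivariant maps~$F_s \colon \widetilde X \longrightarrow N$.

  The pull-back of the left-invariant Maurer--Cartan form of~$N$
  along~$F_s$ is flat and $\pi$-invariant. So, it descends to a flat
  form~$\theta_s$ on~$X$. The variation step yields
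  \[ f_0^*[\omega] = [\theta_0^*\omega]
                   = [\theta_1^*\omega] = f_1^*[\omega].
  \]
  Consequently, $[\omega]$ has at most $r$~pull-backs to~$X$.
\end{proof}

%%%%%%%
\subsection{Proof of Theorem~\ref{mainthm:null}}

Let $|\cdot|$ be a finite functorial semi-norm. If $\alpha$ is in the
image of~$\mu_d$, then the scaling lemma (Lemma~\ref{lem:scaling})
provides a class~$\beta$ with
\[ k \cdot |\alpha| = |(f_k)_*\beta| \leq |\beta| < \infty
\]
for all~$k \in \N$. Thus, $|\alpha| = 0$. By the triangle inequality,
the same holds for all real linear combinations of such classes.

Conversely, suppose that $\alpha$ is not in the real span of the image
of~$\mu_d$. Then there is an~$\omega \in H^d(M_\Gamma;\R)$ that
vanishes on this image and satisfies $\langle \omega,\alpha\rangle = 1$.
By the rigidity lemma (Lemma~\ref{lem:rigidity}), $\omega$ is rigid.
The finite functorial semi-norm of Proposition~\ref{prop:rigidfsn}
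satisfies~$|\alpha|_\omega \geq 1$, as witnessed by the identity map.
\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Rigid classes in every degree at least three}\label{sec:degrees}

Our examples will be Lie algebras of matrices over nilpotent rings. By
a \emph{local algebra} we mean a finite-dimensional commutative unital
$\Q$-algebra of the form~$A = \Q \oplus \fm$, where $\fm$ is a
nilpotent ideal. We write~$\Omega^*_A$ for the de~Rham complex of
K\"ahler differentials of~$A$ over~$\Q$.

%%%%%%%
\subsection{Closed forms on local algebras}

The case~$p = 0$ of the next lemma is a classical phenomenon for
singularities that are not quasi-homogeneous~\cite{reiffen}.

\begin{lem}[closed non-exact forms]\label{lem:forms}
  For every integer~$p \geq 0$ there exist a local
  algebra~$A = \Q \oplus \fm$ and a form~$\eta \in \Omega^p_A$ that is
  closed but not exact. If $p = 0$, we can arrange
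  that~$\eta \in \fm \setminus \{0\}$.
\end{lem}
\begin{proof}
  \emph{The case~$p = 0$:} Let $f := x^5 + y^5 + x^2y^2 \in \Q[x,y]$.
  Let $J \subset \Q[x,y]$ be the ideal generated by all monomials of
  degree~$6$ and by the partial derivatives
  \[ f_x = 5x^4 + 2xy^2 \quad\text{and}\quad f_y = 5y^4 + 2x^2y.
  \]
  In the local algebra~$A_0 := \Q[x,y]/J$ we have $df = 0$
  and~$f^2 = 0$. We define a linear functional~$\ell$ on~$\Q[x,y]$ by
  \[ \ell(x^5) = \ell(y^5) = -2, \qquad \ell(x^2y^2) = 5,
  \]
  and by zero on all other monomials. If $m$ is a monomial, then
  $m \cdot f_x$ involves one of these three monomials only
  if~$m = x$, and $\ell(x \cdot f_x) = -10 + 10 = 0$. The same applies
  to~$f_y$. Hence, $\ell(J) = 0$. Since $\ell(f) = 1$, the element~$f$
  is non-zero in~$A_0$.

  \emph{The case~$p = 1$:} Let $R := A_0 \otimes A_0$ and
  $h := f \otimes 1 + 1 \otimes f \in R$. Then
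  \[ dh = 0, \qquad h^2 = 2 \cdot f \otimes f \neq 0, \qquad h^3 = 0.
  \]
  We consider the local algebra
  \[ A_1 := R[u,v]/(uv - h,\ u^3,\ v^3)
  \]
  and the form~$\eta_1 := h u \, dv$. From $u\,dv + v\,du = dh = 0$, we
  obtain
  \[ d\eta_1 = uv \, du \wedge dv = - v^2 \, du \wedge du = 0.
  \]
  We grade~$A_1$ by giving $R$, $v$, and~$u$ the degrees $0$, $1$,
  and~$-1$, respectively. The $R$-module $R[u,v]/(uv-h)$ is free with
  basis~$1, u, v, u^2, v^2, \dots$, and the part of degree~$0$ of its
  ideal~$(u^3,v^3)$ is~$h^3 R = 0$. Thus, the part of degree~$0$
  of~$A_1$ is~$R$.

  Let $E$ be the derivation of~$A_1$ that multiplies homogeneous
  elements by their degree. Contracting~$\eta_1$ with~$E$ gives
  $huv = h^2$, a non-zero element of degree~$0$. Contracting an exact
  form~$da$ with~$E$ gives~$E(a)$, whose component of degree~$0$ is
  trivial. Therefore, $\eta_1$ is not exact.

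  \emph{The case~$p \geq 2$:} The de~Rham complex
  of~$A := A_1^{\otimes p}$ is the $p$-fold tensor power
  of~$\Omega^*_{A_1}$. By the K\"unneth theorem, $\eta_1^{\otimes p}$
  is closed but not exact.
\end{proof}

%%%%%%%
\subsection{Cyclic cycles}

For a (possibly non-unital) $\Q$-algebra~$\fm$, we consider the
complex~$C_q(\fm) := \fm^{\otimes (q+1)}$ with the Hochschild boundary
\begin{align*}
  b(a_0, \dots, a_q)
  := {} & \sum_{j=0}^{q-1} (-1)^j \cdot (a_0, \dots, a_j a_{j+1}, \dots, a_q) \\
        & + (-1)^q \cdot (a_q a_0, a_1, \dots, a_{q-1}).
\end{align*}
The \emph{Connes complex}~$C^\lambda_*(\fm)$ is the quotient in which
$(a_0, \dots, a_q)$ is identified with
$(-1)^q \cdot (a_q, a_0, \dots, a_{q-1})$. Let
$\pr \colon C_*(\fm) \longrightarrow C^\lambda_*(\fm)$ be the
projection.

For a local algebra~$A = \Q \oplus \fm$, the complexes $C_*(A)$
and~$C^\lambda_*(A)$ compute Hochschild homology~$\HH_*(A)$ and cyclic
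homology~$\HC_*(A)$, respectively. We use the following standard
results~\cite[Sections~1.3, 2.1--2.3]{loday}:
\begin{itemize}
\item There is a natural exact sequence
  \[ \HH_{p+2}(A) \xrightarrow{\ I\ } \HC_{p+2}(A)
     \xrightarrow{\ S\ } \HC_p(A) \xrightarrow{\ B\ } \HH_{p+1}(A),
  \]
  in which $I$ is induced by the projection.
\item The inclusion~$\fm \subset A$ identifies~$H_*(C^\lambda_*(\fm))$
  with the kernel of the split
  surjection~$\HC_*(A) \longrightarrow \HC_*(\Q)$.
\item There are natural maps
  $\varepsilon \colon \Omega^p_A \longrightarrow \HH_p(A)$ with
  $B \circ I \circ \varepsilon = \varepsilon \circ d$. Moreover, there
  is a map~$\HC_p(A) \longrightarrow \Omega^p_A / d\Omega^{p-1}_A$ whose
  composition with~$I \circ \varepsilon$ is a non-zero multiple of the
  quotient map.
\end{itemize}

\begin{lem}[cyclic classes that do not lift]\label{lem:cyclic}
  For every integer~$q \geq 2$ there exists a finite-dimensional
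  nilpotent $\Q$-algebra~$\fm$ such that
  \[ H_q(\pr) \colon H_q\bigl(C_*(\fm)\bigr)
     \longrightarrow H_q\bigl(C^\lambda_*(\fm)\bigr)
  \]
  is not surjective.
\end{lem}
\begin{proof}
  Let $p := q - 2$ and let $A = \Q \oplus \fm$ and~$\eta$ be as in
  Lemma~\ref{lem:forms}. The class~$y := I(\varepsilon(\eta))$
  in~$\HC_p(A)$ is non-zero because $\eta$ is not exact. It maps to
  zero in~$\HC_p(\Q)$, and $B(y) = \varepsilon(d\eta) = 0$. By
  exactness and naturality of the splitting, there exists a
  class~$c \in H_q(C^\lambda_*(\fm)) \subset \HC_q(A)$
  with~$S(c) = y \neq 0$. Then $c$ is not in the image of~$I$. A
  fortiori, $c$ is not in the image of~$H_q(\pr)$.
\end{proof}

%%%%%%%
\subsection{Proof of Theorem~\ref{mainthm:degrees}}

By Theorem~\ref{mainthm:null} and Malcev theory, we have to decide for
which~$d$ there is a finite-dimensional nilpotent Lie algebra~$\fn$
over~$\Q$ such that $\mu_d$ is not surjective.

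The map~$\mu_1$ is always surjective because every element
of~$W_1(\fn) = \fn t$ is a cycle. If $\sum_j x_j \wedge y_j$ is a
$2$-cycle of~$\fn$, then $\sum_j [x_j,y_j] = 0$, and so
$\sum_j x_j t \wedge y_j$ is a cycle in~$W_2(\fn)$. Hence, $\mu_2$ is
always surjective as well.

Now let $d \geq 3$ and let $\fm$ be as in Lemma~\ref{lem:cyclic}
for~$q = d-1$. The $(d \times d)$-matrices over~$\fm$, with the
commutator bracket, form a finite-dimensional nilpotent Lie
algebra~$\fn$. We compare~$\mu$ with~$\pr$ by means of the two maps of
Loday and Quillen~\cite{lodayquillen}.

\emph{Trace step:} For matrices~$x_0, \dots, x_q \in \fn$, let
\[ \tr(x_0, \dots, x_q)
   := \sum_{i_0, \dots, i_q}
      \bigl( (x_0)_{i_0 i_1}, (x_1)_{i_1 i_2}, \dots, (x_q)_{i_q i_0} \bigr)
   \in C_q(\fm).
\]
This generalised trace and antisymmetrisation are both compatible with
the boundary operators~\cite[Sections~1.2 and~1.3]{loday}. Therefore,
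\begin{align*}
  \kappa \colon W_{q+1}(\fn) & \longrightarrow C_q(\fm) \\
  x_0 t \wedge x_1 \wedge \dots \wedge x_q
  & \longmapsto \sum_{\sigma \in S_q} \sgn(\sigma) \cdot
    \tr(x_0, x_{\sigma(1)}, \dots, x_{\sigma(q)})
\end{align*}
is a chain map. In~$C^\lambda_q(\fm)$, the right-hand side equals
$1/(q+1)$ times the signed sum over all permutations
of~$x_0, \dots, x_q$, and so it is alternating in all variables. Hence,
there are linear maps
$\overline\kappa \colon \Lambda^{q+1}\fn \longrightarrow C^\lambda_q(\fm)$
with
\begin{align}\label{eq:square}
  \overline\kappa \circ \mu = \pr \circ \kappa .
\end{align}
Because $\mu$ is surjective on chains of positive degree,
$\overline\kappa$ is a chain map too.

\emph{Section step:} For~$q \in \{d-2, d-1\}$, we
define~$\lambda \colon C^\lambda_q(\fm) \longrightarrow \Lambda^{q+1}\fn$
by letting $\lambda(a_0, \dots, a_q)$ be the average of
\[ a_0 E_{i_0 i_1} \wedge a_1 E_{i_1 i_2} \wedge \dots \wedge a_q E_{i_q i_0}
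\]
over all tuples~$(i_0, \dots, i_q)$ of pairwise distinct elements
of~$\{1,\dots,d\}$. Here, the~$E_{ij}$ are the matrix units. This is
well-defined since a cyclic permutation of the factors has
sign~$(-1)^q$.

Let $q = d-1 \geq 2$. Then two factors in this exterior product commute
unless they are cyclically adjacent, and
\[ [a_j E_{i_j i_{j+1}},\, a_{j+1} E_{i_{j+1} i_{j+2}}]
   = a_j a_{j+1} E_{i_j i_{j+2}},
\]
with subscripts taken modulo~$q+1$. Inserting this into the formula
for~$\partial$ shows that $\partial \circ \lambda = \lambda \circ b$
on~$C^\lambda_{d-1}(\fm)$. Moreover, when $\overline\kappa$ is applied
to the exterior product above, only the identity permutation
contributes. Thus, $\overline\kappa \circ \lambda = \id$
on~$C^\lambda_{d-1}(\fm)$.

\emph{Conclusion:} By the section step, $\overline\kappa$ induces a
surjection from~$H_d(\fn)$ onto $H_{d-1}(C^\lambda_*(\fm))$. If $\mu_d$
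were surjective, then Equation~\eqref{eq:square} would imply that
$H_{d-1}(\pr)$ is surjective. This contradicts the choice of~$\fm$.
\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Strongly inflexible nilmanifolds}\label{sec:top}

%%%%%%%
\subsection{Traces of derivations}

\begin{lem}[the variation map in top degree]\label{lem:top}
  Let $\fn$ be a nilpotent Lie algebra over~$\Q$ of
  dimension~$n \in \N_{>0}$. Then $\mu_n = 0$ if and only if every
  derivation of~$\fn$ has trace zero.
\end{lem}
\begin{proof}
  Let $e_1, \dots, e_n$ be a basis of~$\fn$ and let
  $e := e_1 \wedge \dots \wedge e_n$. Because $\fn$ is unimodular, $e$
  generates~$H_n(\fn) \cong \Q$, and contraction with~$e$ is an
  isomorphism
  \[ \operatorname{Hom}(\Lambda^j \fn, \fn)
     \longrightarrow \fn \otimes \Lambda^{n-j}\fn
  \]
  from cochains to chains with adjoint coefficients that is compatible
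  with the differentials up to sign (Poincar\'e
  duality~\cite{hazewinkel}). For~$j = 1$, it sends~$D \in \End(\fn)$ to
  \[ w_D := \sum_{i=1}^n e_1 \wedge \dots \wedge (De_i)\,t \wedge \dots \wedge e_n
     \in W_n(\fn).
  \]
  The $1$-cocycles with adjoint coefficients are the derivations. So,
  the cycles in~$W_n(\fn)$ are exactly the~$w_D$ for which $D$ is a
  derivation. The claim follows from~$\mu(w_D) = \tr(D) \cdot e$.
\end{proof}

Nilpotent Lie algebras all of whose derivations are nilpotent go back
to Dixmier and Lister~\cite{dixmierlister} and, in dimension~$7$, to
Favre~\cite{favre}. Filiform examples of the following kind are well
known; we include the verification.

\begin{lem}[examples in dimension at least seven]\label{lem:filiform}
  Let $n \geq 7$. There is a nilpotent Lie algebra~$\fn$ over~$\Q$ with
  basis~$e_1, \dots, e_n$ in which the only non-zero
  brackets~$[e_i,e_j]$ with~$i < j$ are
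  \[ [e_1,e_j] = e_{j+1} \ \ (2 \leq j < n), \qquad
     [e_2,e_3] = e_{n-1} + e_n, \qquad
     [e_2,e_4] = e_n.
  \]
  Every derivation of~$\fn$ has trace zero.
\end{lem}
\begin{proof}
  The last two brackets make~$\mathfrak a := \langle e_2,\dots,e_n\rangle$
  a two-step nilpotent Lie algebra. The shift~$T$, given
  by~$Te_j = e_{j+1}$ for~$j < n$ and~$Te_n = 0$, is a derivation
  of~$\mathfrak a$. The associated semi-direct product is~$\fn$; it is
  nilpotent because brackets raise indices.

  Let $D$ be a derivation of~$\fn$. The
  subspace~$\langle e_5, \dots, e_n\rangle$ is a term of the lower
  central series and thus is preserved by~$D$. Applying~$D$
  to~$[e_2,e_5] = 0$ therefore gives $[De_2,e_5] = 0$, i.e.,
  $De_2 \in \mathfrak a$. So, we can write
  \[ De_1 = a \cdot e_1 + x \quad\text{and}\quad De_2 = Pe_2,
  \]
  where $a \in \Q$, $x \in \mathfrak a$, and $P = b + b' T + \dotsb$ is
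  a polynomial in~$T$. For~$j \geq 2$, let
  \[ r_j := De_j - \bigl((j-2) \cdot a + P\bigr) e_j.
  \]
  Then $r_2 = 0$, and the relation $e_{j+1} = [e_1,e_j]$ yields
  $r_{j+1} = [x,e_j] + Tr_j$. It follows that
  $r_3, r_4 \in \langle e_{n-1},e_n\rangle$, that
  $r_5 \in \langle e_n\rangle$, and that $r_j = 0$ for~$j \geq 6$. In
  particular, $r_{n-1} = r_n = 0$. Applying~$D$
  to~$[e_2,e_3] = e_{n-1} + e_n$, we now obtain
  \begin{align*}
    & (a + 2b) \cdot (e_{n-1} + e_n) + b' \cdot e_n \\
    & \qquad = \bigl((n-3) a + b\bigr) \cdot e_{n-1}
             + \bigl((n-2) a + b + b'\bigr) \cdot e_n.
  \end{align*}
  Hence, $a + 2b = (n-3)a + b = (n-2)a + b$, which forces~$a = b = 0$.
  Therefore, the matrix of~$D$ is strictly triangular.
\end{proof}

%%%%%%%
\subsection{Proof of Theorem~\ref{mainthm:nil}}

Suppose that all derivations of~$\fn$ have trace zero. By
Lemma~\ref{lem:top} and the rigidity lemma (Lemma~\ref{lem:rigidity}),
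the class~$\omega \in H^n(M;\R)$ dual to~$[M]_\R$ is rigid. As
$|[M]_\R|_\omega \geq 1$, Proposition~\ref{prop:rigidfsn} gives (1)
and~(2).

Suppose that some derivation has non-zero trace. Then $\mu_n$ is
surjective, and so (2) fails by Theorem~\ref{mainthm:null}. Moreover,
the scaling lemma (Lemma~\ref{lem:scaling}) provides a space~$X$, a
class~$\beta \in H_n(X;\R)$, and maps~$f_k \colon X \longrightarrow M$
such that the classes~$(f_k)_*\beta$ are pairwise distinct. By Thom's
theorem, $\beta$ is a linear combination of finitely many
classes~$(g_j)_*[L_j]_\R$, where the~$L_j$ are oriented closed
connected $n$-manifolds and~$g_j \colon L_j \longrightarrow X$. For at
least one~$j$, the set $\{\deg(f_k \circ g_j) \mid k \in \Z\}$ must be
infinite. Thus, (1) fails as well.

For~$n \geq 7$, Lemma~\ref{lem:filiform} and Malcev theory yield a
nilmanifold satisfying~(3). On the other hand, it is a known
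consequence of the classification~\cite{degraaf} that every complex
nilpotent Lie algebra of dimension at most~$6$ admits a grading by
positive integers~\cite{cornuliergradings}. Such a grading defines a
derivation with positive trace. Since the space of derivations commutes
with extension of scalars, (3) cannot hold if~$n \leq 6$. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Application: manifolds with amenable fundamental group}\label{sec:appl}

%%%%%%%
\subsection{Proof of Corollaries~\ref{maincor:mfd} and~\ref{maincor:four}}

Let $d \geq 4$. By Section~\ref{sec:degrees} and the rigidity lemma,
there exist a finitely generated torsion-free nilpotent group~$\Gamma$
and a non-zero rigid class~$\omega \in H^d(M_\Gamma;\R)$. Thom's theorem
gives an oriented closed connected smooth $d$-manifold~$M$ and a
map~$g \colon M \longrightarrow M_\Gamma$ with
\[ \langle \omega, g_*[M]_\R \rangle \neq 0.
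\]
This number only depends on the oriented bordism class of~$g$. After
taking connected sums with finitely many copies
of~$S^1 \times S^{d-1}$, we may assume that $\pi_1(g)$ is surjective.
Because $\Gamma$ is finitely presented, the kernel of~$\pi_1(g)$ is
normally generated by finitely many elements. We represent them by
disjoint embedded circles, which have trivial normal bundles since $M$
is oriented. As $d \geq 4$, surgery along these circles
turns~$\pi_1(g)$ into an isomorphism.

The resulting manifold~$M$ has nilpotent fundamental group and
satisfies $|[M]_\R|_\omega > 0$. It is strongly inflexible by
Proposition~\ref{prop:rigidfsn}, and its simplicial volume is zero
because $\Gamma$ is amenable~\cite{vbc}. This proves
Corollary~\ref{maincor:four} and the existence part of
Corollary~\ref{maincor:mfd}.

Finally, let $M$ be an oriented closed connected manifold of
dimension~$1$, $2$, or~$3$ with amenable fundamental group. Then $M$
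has a finite covering~$L \longrightarrow M$ such that $L$ is a sphere,
a torus, $S^1 \times S^2$, or the mapping torus of a linear
automorphism of the $2$-torus; in dimension~$3$, this follows from
geometrisation~\cite{afw}. Each of these manifolds has self-maps of
arbitrarily large degree (for the mapping tori, we multiply by an
integer in the fibres). Composing them with the covering map shows that
$M$ is not strongly inflexible. \qed

%%%%%%%
\subsection{Discussion of degree two}

In degree~$1$, all finite functorial semi-norms are trivial, because
$H_1(X;\R)$ is spanned by images of circles. Hence, for amenable groups
only degree~$2$ remains. Theorem~\ref{mainthm:degrees} rules out
examples among finitely generated torsion-free nilpotent groups, but we
do not know the answer in general:

\begin{question}\label{q:two}
  Is there an amenable group~$\Gamma$ and a finite functorial semi-norm
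  that is non-trivial on~$H_2(\Gamma;\R)$?
\end{question}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
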